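\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}{Remark}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\newcommand{\D}{\mathbf d}

\begin{document}

\title{A direct proof of the structure theorem for Hecke algebras of augmented subalgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
To an algebra $A$ over $K$ and an augmented subalgebra $B$, Sevostyanov attached a graded algebra $Hk^*(A,B)$ which generalizes quantum BRST reduction. He proved that
\[
Hk^n(A,B)\simeq\Ext^n_A(A\otimes_BK,A\otimes_BK)\simeq\Ext^n_B(K,A\otimes_BK)
\]
whenever $\Tor^B_q(A,K)=0$ for all $q>0$. We obtain this theorem by solving one equation degree by degree. The proof works over any commutative ground ring and for any projective resolution, and it identifies the product as well. It uses no spectral sequence, derived category or long exact sequence.
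\end{abstract}

\section*{Introduction}

The aim of this note is a short self-contained proof of the main theorem of \cite{S1} (Theorem 7 there). That paper extends the quantum BRST complex of Kostant and Sternberg \cite{KS} from enveloping algebras to arbitrary augmented subalgebras $B\subset A$. The cohomology of the new complex is called the Hecke algebra, and the theorem computes it when the higher $\Tor$ groups vanish.

The original proof uses the spectral sequence of a filtered complex. A second proof \cite[Proposition 1.2.1]{S2} takes place in the derived category, and leaves the work to the theorem that morphisms out of a suitably bounded complex of projectives can be computed up to homotopy. The shortest complete argument known to us is the textbook one: an induction shows that a certain auxiliary complex is acyclic, and a long exact sequence then gives the result.

Here the induction is arranged so that nothing has to follow it. It solves the equation
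\[
\partial g=u+(-1)^n gd .
\]
One choice of $u$ shows that the comparison map is surjective, and another shows that it is injective. No case distinction is needed for negative degrees. The entire proof consists of Lemma \ref{lift} and the proof of Theorem \ref{main}.

The induction itself is classical. It is that of the comparison theorem for projective resolutions (\cite[Chapter V]{CE}, \cite[Theorem 2.2.6]{W}; see \cite{G} for a general treatment of such lemmas). Posing existence and uniqueness as a single lifting problem is also a familiar idea, from Quillen's trivial fibrations \cite{Q} and from the homotopy extension and lifting property \cite[Part III]{KM}. What we offer is therefore a shortening of the textbook argument and not a new method. Section \ref{compare} says exactly which steps disappear.

For completeness we also recover, in a few lines each, the results of \cite{S1} on independence of the resolution, on the action in homology and cohomology, and on the Dirac reduction. The proof of the main theorem uses none of them. We do not revisit the bimodule description of the Hecke algebra or its identification with the BRST complex.

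\section{Maps into a resolution}\label{maps}

Let $R$ be a ring with unit. Complexes of left $R$-modules have differentials $d$ of degree $-1$, and a module is regarded as a complex concentrated in degree $0$. For two complexes $Q$ and $P$, the complex $\Hom_R(Q,P)$ is given by
\[
\Hom_R^n(Q,P)=\prod_{p\in\mathbb Z}\Hom_R(Q_p,P_{p-n}),\qquad
\D f=df-(-1)^{\deg f}fd .
\]
We write $f_p$ for the restriction of $f$ to $Q_p$, and $\End_R(P)$ for $\Hom_R(P,P)$. Expanding both sides gives
\begin{equation}\label{leibniz}
\D(fg)=(\D f)g+(-1)^{\deg f}f\,\D g .
\end{equation}
Hence composition is well defined on cohomology classes.

A resolution of a module $M$ is a complex $P$, zero in negative degrees, together with an exact sequence
\begin{equation}\label{aug}
\cdots\xrightarrow{\ d\ }P_1\xrightarrow{\ d\ }P_0\xrightarrow{\ \pi\ }M\longrightarrow0 .
\end{equation}
We extend $\pi$ by zero to the other $P_q$. Then $\D\pi=0$, so that $\D(\pi g)=\pi\,\D g$.

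\begin{lemma}\label{lift}
Let $Q$ be a complex of projective modules, $P$ a resolution of $M$, and $n$ any integer. Suppose that $f\in\Hom_R^{n+1}(Q,P)$ and $\varphi\in\Hom_R^n(Q,M)$ satisfy
\[
\D f=0,\qquad \pi f=\D\varphi .
\]
Then there is $g\in\Hom_R^n(Q,P)$ with
\[
\D g=f,\qquad \pi g=\varphi .
\]
\end{lemma}

{\em Proof.} View (\ref{aug}) as a complex $\widetilde P$, with $M$ in degree $-1$ and differential $\partial=d+\pi$. Put $\sigma=(-1)^n$ and $u=f+\varphi$, so that $u_p$ maps $Q_p$ to $\widetilde P_{p-n-1}$. The two hypotheses are the components in $P$ and in $M$ of the equation
\begin{equation}\label{given}
\partial u+\sigma ud=0 .
\end{equation}
In the same way, the two conclusions are the components of $\partial g=u+\sigma gd$. Thus we need maps $g_p:Q_p\to P_{p-n}$ such that
\begin{equation}\label{rec}
\partial g_p=u_p+\sigma g_{p-1}d .
\end{equation}

For $p<n$ take $g_p=0$. Then (\ref{rec}) holds because $\widetilde P_{p-n-1}=0$. Now let $p\ge n$, and suppose that (\ref{rec}) has been solved for all smaller indices. Its right-hand side is killed by $\partial$, since by (\ref{rec}) for $p-1$ and by (\ref{given})
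\[
\partial(u_p+\sigma g_{p-1}d)
=\partial u_p+\sigma(u_{p-1}+\sigma g_{p-2}d)d
=\partial u_p+\sigma u_{p-1}d=0 .
\]
By exactness of (\ref{aug}), it takes values in $\partial P_{p-n}$. As $Q_p$ is projective, it lifts to a map $g_p:Q_p\to P_{p-n}$. This proves the lemma.

\section{The Hecke algebra of a triple}\label{def}

Let $K$ be a commutative ring, $A$ an associative $K$-algebra with unit, and $B$ a subalgebra containing the unit. Let $\varepsilon:B\to K$ be a homomorphism of $K$-algebras, by which $K$ becomes a left $B$-module. Choose a projective resolution $\eta:X\to K$ over $B$, and put
\[
P=A\otimes_BX,\qquad M=A\otimes_BK,\qquad \pi=1\otimes\eta .
\]
Following \cite{S1}, the Hecke algebra of $(A,B,\varepsilon)$ is
\[
Hk^*(A,B)=H^*(\End_A(P)).
\]
It is a graded associative algebra by (\ref{leibniz}).

For any left $A$-module $V$ we have an isomorphism of complexes
\begin{equation}\label{adj}
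\Hom_A(P,V)\simeq\Hom_B(X,V).
\end{equation}
It sends $\varphi$ to $x\mapsto\varphi(1\otimes x)$, and its inverse sends $\psi$ to $a\otimes x\mapsto a\psi(x)$.

\begin{proposition}
Up to isomorphism, the graded algebra $Hk^*(A,B)$ is the same for all choices of $X$.
\end{proposition}

{\em Proof.} Let $\eta':X'\to K$ be another projective resolution. Lemma \ref{lift} over $B$, with $n=0$ and $f=0$, gives cocycles $F:X\to X'$ and $F':X'\to X$ with $\eta'F=\eta$ and $\eta F'=\eta'$. With $n=-1$ and $\varphi=0$ it shows that $F'F-1$ and $FF'-1$ are coboundaries. So the classes of $1\otimes F$ and $1\otimes F'$ are mutually inverse, and conjugation by them is the required isomorphism.

\section{Modules over the Hecke algebra}

\begin{proposition}\label{act}
Let $V$ be a left and $W$ a right $A$-module. Then $Hk^m(A,B)$ acts on $\Ext^*_B(K,V)$ from the right, raising degrees by $m$, and on $\Tor_*^B(W,K)$ from the left, lowering degrees by $m$.
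\end{proposition}

{\em Proof.} By (\ref{adj}) we have $\Ext_B^*(K,V)=H^*(\Hom_A(P,V))$, and the first action is composition of classes. The groups $\Tor_*^B(W,K)$ are the homology of $W\otimes_BX=W\otimes_AP$, on which $f\in\End_A(P)$ acts as $1\otimes f$. A cocycle commutes with $d$ up to sign, so it preserves cycles and boundaries. A coboundary $dg\pm gd$ sends cycles to boundaries. This gives the second action.

\section{The structure theorem}

\begin{theorem}\label{main}
If $\Tor_q^B(A,K)=0$ for all $q>0$, then the map $f\mapsto\pi f$ induces, for every integer $n$, isomorphisms
\[
Hk^n(A,B)\simeq\Ext_A^n(A\otimes_BK,A\otimes_BK)\simeq\Ext_B^n(K,A\otimes_BK).
\]
Consequently $Hk^n(A,B)=0$ for $n<0$, and
\[
Hk^0(A,B)\simeq\Hom_B(K,A\otimes_BK).
\]
\end{theorem}

{\em Proof.} Each $P_q$ is a direct summand of a free $A$-module, because $X_q$ is a direct summand of a free $B$-module. For $q>0$ we have $H_q(P)=\Tor_q^B(A,K)=0$, and $\pi$ identifies $H_0(P)$ with $M$ by right exactness of the tensor product. Thus $P$ is a projective resolution of $M$. By the definition of $\Ext$ and by (\ref{adj}),
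\[
\Ext_A^n(M,M)=H^n(\Hom_A(P,M))\simeq H^n(\Hom_B(X,M))=\Ext_B^n(K,M).
\]

Now consider the map of complexes $\End_A(P)\to\Hom_A(P,M)$, $f\mapsto\pi f$, and apply Lemma \ref{lift} with $Q=P$.

{\em It is surjective on cohomology.} If $\varphi$ is a cocycle, the lemma with $f=0$ gives a cocycle $g$ with $\pi g=\varphi$.

{\em It is injective on cohomology.} If $f$ is a cocycle and $\pi f=\D\varphi$, the lemma gives $f=\D g$.

Finally, $\Hom_B(X,M)$ is zero in negative degrees, and its cocycles of degree zero are the maps from $X_0/dX_1=K$ to $M$. The theorem is proved.

\begin{remark}\rm
The first isomorphism respects products. The Yoneda product of the classes of cocycles $\varphi,\psi\in\Hom_A(P,M)$ is the class of $\varphi g$, where $g$ is a cocycle with $\pi g=\psi$ (with the signs of Section \ref{maps}). So the assertion is the identity $\pi(fg)=(\pi f)g$.
\end{remark}

\section{Comparison with the earlier proofs}\label{compare}

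The proof in \cite{S1} takes the bar resolution for $X$, filters $\End_A(P)$, and computes the second term of the spectral sequence. It then appeals to regularity of the filtration, which is stated there without proof, to a convergence theorem from \cite{CE}, and to Shapiro's lemma. None of this is needed above. Since the bar resolution is not used, we also need no projectivity assumption on $B$ as a $K$-module.

The proof in \cite{S2}, written over a field, takes only a few lines because $Hk^*(A,B)$ is redefined there by morphisms in the derived category. To return to the cohomology of $\End_A(P)$, it quotes \cite[Theorem III.5.21]{GM}, which contains the difficulty. A related statement in deformation quantization \cite[Corollary 4.2.4]{H} is likewise obtained by quoting the general result on endomorphisms of a resolution.

When that general result is proved from the definitions in the textbook way (compare \cite[Sections 2.7 and 10.4]{W}), the argument has four steps.
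\begin{enumerate}
\item One forms an acyclic complex $C$, the kernel or the cone of $\pi$.
\item One shows by induction that $\Hom_A(P,C)$ is acyclic.
\item One puts $\Hom_A(P,C)$, $\End_A(P)$ and $\Hom_A(P,M)$ into a short exact sequence of complexes.
\item One applies the long exact cohomology sequence, which has its own proof by a diagram chase.
\end{enumerate}
In our proof the first step is just the given sequence (\ref{aug}), the second is the recursion (\ref{rec}), of the same length as the usual one, and the last two are absent. They can be dropped because the solution $g$ of (\ref{rec}) takes its values in $P$ and has no component in $M$. It is therefore already the endomorphism that one is looking for.

\section{Degree zero and the Dirac reduction}

Let $J=A\ker\varepsilon$, so that $M=A/J$. For a left $A$-module $V$ put
\[
V^B=\{v\in V:\ bv=\varepsilon(b)v\text{ for all }b\in B\}.
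\]
Evaluation at $1+J$ identifies $\Hom_A(M,V)$ with $V^B$.

With no assumption on $\Tor$, a cocycle $f\in\End_A^0(P)$ induces an endomorphism $\bar f$ of $H_0(P)=M$. It is determined by $\pi f=\bar f\pi$ and depends only on the class of $f$. Write $\bar f(1+J)=a+J$, an element of $(A/J)^B$. The action of Proposition \ref{act} then sends $v\in V^B$ to $av\in V^B$. Hence
\[
[b,a]v=\varepsilon(b)av-\varepsilon(b)av=0\qquad(b\in B,\ v\in V^B),
\]
which is Dirac's condition on an observable of the reduced system, as in \cite[Section 6]{S1}.

If $f$ and $g$ correspond to $a$ and $a'$, then $\bar f\bar g(1+J)=a'a+J$. Under the hypothesis of Theorem \ref{main} the map $[f]\mapsto a+J$ is bijective, and so it is an isomorphism of algebras
\[
Hk^0(A,B)^{opp}\simeq(A/J)^B ,
\]
where the product on the right is induced by that of $A$.

\begin{thebibliography}{99}

\bibitem{CE} H. Cartan, S. Eilenberg, {\em Homological Algebra}, Princeton University Press, 1956.

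\bibitem{GM} S. I. Gelfand, Yu. I. Manin, {\em Methods of Homological Algebra}, Springer, 1996.

\bibitem{G} L. Guetta, A unifying approach to the acyclic models method and other lifting lemmas, {\em Theory Appl. Categ.} {\bf 32} (2017), 823--834.

\bibitem{H} H.-C. Herbig, {\em Variations on Homological Reduction}, dissertation, Frankfurt, 2006; arXiv:0708.3598.

\bibitem{KS} B. Kostant, S. Sternberg, Symplectic reduction, BRS cohomology, and infinite-dimensional Clifford algebras, {\em Ann. Physics} {\bf 176} (1987), 49--113.

\bibitem{KM} I. Kriz, J. P. May, {\em Operads, Algebras, Modules and Motives}, Ast\'erisque {\bf 233}, 1995.

\bibitem{Q} D. Quillen, {\em Homotopical Algebra}, Lecture Notes in Math. {\bf 43}, Springer, 1967.

\bibitem{S1} A. Sevostyanov, Reduction of quantum systems with arbitrary first class constraints and Hecke algebras, arXiv:math/9805134.

\bibitem{S2} A. Sevostyanov, Semi-infinite cohomology and Hecke algebras, arXiv:math/0004139.

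\bibitem{W} C. A. Weibel, {\em An Introduction to Homological Algebra}, Cambridge University Press, 1994.

\end{thebibliography}

\end{document}
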